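\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\| #1\|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp weights for NLKG scattering]{Sharp thresholds for scattering in weighted Sobolev spaces for the three-dimensional cubic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P25; Secondary 35B40, 35L71}
\keywords{Nonlinear Klein-Gordon equation; Scattering; Weighted Sobolev spaces}

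\begin{abstract}
We consider scattering solutions, of arbitrary size, to $u_{tt}-\Delta u+u=\pm u^3$ in three space dimensions. For $s\ge1$, we prove that all such solutions with data in $H^{s,\sigma}\oplus H^{s-1,\sigma}$ scatter in the same space if and only if
\[
\sigma<3\quad\text{and}\quad\sigma\le\tfrac32s+\tfrac34 .
\]
In particular, the largest admissible weight in the energy scale is $9/4$. At the weight $\sigma=3$, convergence fails for every non-zero scattering solution, with no assumption of decay or extra regularity. For weighted data with $s\ge3/2$, we compute the limit of the distance in $H^{1,3}\oplus H^{0,3}$ between the profile and the scattering state. Sasaki had found the threshold $\sigma=3$ for small Schwartz data. Our results extend his conclusions on convergence to large data of regularity $3/2$, and show that this regularity is optimal.
\end{abstract}

\maketitle

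\section{Introduction}
The subject of this paper is the large-time behavior of real-valued solutions to
\begin{equation}\label{NLKG}
\partial_t^2u-\Delta u+u=\lambda u^3,\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $\lambda=\pm1$. Scattering in unweighted Sobolev spaces is known for small data \cite{Wang}, for all finite-energy data when $\lambda=-1$ \cite{Brenner,GV}, and for global solutions below the ground state energy when $\lambda=1$ \cite{IMN}. We ask in which weighted Sobolev spaces it takes place.

We use the notation of \cite{S1}. Thus $\bra x=\sqrt{1+|x|^2}$, $\omega=\sqrt{1-\Delta}$ and $\nr g_{H^{s,\sigma}}=\nr{\bra x^\sigma\omega^sg}_2$. The space $\mh^{s,\sigma}=H^{s,\sigma}\oplus H^{s-1,\sigma}$ consists of real-valued pairs and carries the Hilbert sum norm, and $\mh^s=\mh^{s,0}$. We write $\D u={}^t(u,\partial_tu)$, and $U(t)$ is the free Klein-Gordon group.

A solution to \eqref{NLKG} is called a \emph{scattering solution} if
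\[
\D u\in C([0,\infty);\mh^{1/2})\quad\text{and}\quad u\in L^4([0,\infty)\times\R^3).
\]
This class contains all solutions that are small in $\mh^{1/2}$ and the large solutions mentioned above. By the Strichartz estimates, the profile $U(-t)\D u(t)$ of a scattering solution converges in $\mh^{1/2}$ to a state $\Phi_+$ as $t\to+\infty$. We set
\[
h(t)=U(-t)\D u(t)-\Phi_+ .
\]
If $u(-t)$ is also a scattering solution, the limit of the profile as $t\to-\infty$ is denoted by $\Phi_-$. The map $\Phi_-\mapsto\Phi_+$ is the scattering operator.

Hayashi and Naumkin \cite{HN} obtained small data scattering in spaces of weight one for a range of lower powers. For \eqref{NLKG}, Sasaki \cite{S0} showed that the scattering operator preserves the Schwartz class near the origin of $\mh^{1/2}$. He then proved \cite[Theorem 1.2]{S1} that, if $\Phi_-\ne0$ is a Schwartz pair and is small in $\mh^{1/2}$, then as $t\to+\infty$
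\begin{equation}\label{Sas}
\nr{h(t)}_{\mh^{1,\sigma}}\to0\ \ (\sigma<3),\qquad
\nr{h(t)}_{\mh^{1,3}}\sim1,\qquad
\nr{h(t)}_{\mh^{1,\sigma}}\to\infty\ \ (\sigma>3).
\end{equation}
In \cite{S2} he constructed the small data scattering operator for the nonlinearity $|u|^{p-1}u$ with $5/3<p\le9/5$. In part of this range he also showed that convergence fails at the weight $3(p-1)/2$.

These results do not decide whether a solution to \eqref{NLKG} with data in $\mh^{s,\sigma}$ scatters in that same space. The answer involves a second threshold, which is not seen by Schwartz data. Put
\[
\sigma_*=\sigma_*(s)=\min\Bigl\{3,\ \frac32s+\frac34\Bigr\}.
\]

\begin{theorem}\label{thm:1}
The following statements hold for scattering solutions $u$ of any size.
\begin{enumerate}[\rm(1)]
\item Let $s\ge1$, $0\le\sigma\le\sigma_*(s)$ and $\sigma<3$. Then $\D u(0)\in\mh^{s,\sigma}$ if and only if $\Phi_+\in\mh^{s,\sigma}$. In this case
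\[
\lim_{t\to+\infty}\nr{h(t)}_{\mh^{s,\sigma}}=0 .
\]
\item If $u\ne0$, then for any $r\in\R$ and $\sigma\ge0$,
\[
\liminf_{t\to+\infty}\ t^{3-\sigma}\sup_{t\le t'\le t+1}\nr{h(t')}_{\mh^{r,\sigma}}>0 .
\]
Here the value $+\infty$ is allowed.
\item Let $1\le s<3/2$ and $a\ge\sigma_*(s)$. There is a dense $G_\delta$ subset $\mathcal G$ of $\mh^{s,a}$, invariant under multiplication by non-zero reals, with the following property. If one of $\D u(0)$, $\Phi_+$ and (when it exists) $\Phi_-$ belongs to $\mathcal G$, then
\[
\limsup_{t\to+\infty}\nr{h(t)}_{\mh^{r,\sigma}}=\infty\qquad(r\in\R,\ \sigma>\sigma_*(s)).
\]
\end{enumerate}
\end{theorem}

At the weight $3$ there is an exact formula. Let $v(\xi)=\xi/\bra\xi$, $m_{\pm1}=3$, $m_{\pm3}=1$, and
\[
W_r(\eta)=\bra\eta^{10}\sum_{n=3,-1,-3}m_n^2\,
\frac{\bra{n\eta}^{2r-2}\,|v(\eta)-v(n\eta)|^6}{(n\bra\eta-\bra{n\eta})^2}.
\]
For $\Phi_+={}^t(f_+,g_+)$ set $\phi_+=(f_+-i\omega^{-1}g_+)/2$. We use the unitary Fourier transform.

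\begin{theorem}\label{thm:2}
Let $s\ge3/2$ and $r\le s$, with $r<s$ if $s=3/2$. Let $u$ be a scattering solution such that $\D u(0)$ or $\Phi_+$ belongs to $\mh^{s,\rho}$ for all $\rho<3$. Then
\begin{equation}\label{limit}
\lim_{t\to+\infty}\nr{h(t)}_{\mh^{r,3}}^2=\int_{\R^3}W_r(\eta)\,|\widehat{\phi_+}(\eta)|^6\,d\eta<\infty .
\end{equation}
If $u\neq0$, this limit is positive, and $\nr{h(t)}_{\mh^{r,\sigma}}\to\infty$ for any $\sigma>3$.
\end{theorem}

\begin{rem}
Let $s\ge1$ and $\sigma\ge0$. By Theorem \ref{thm:1}, all scattering solutions with data in $\mh^{s,\sigma}$ scatter in $\mh^{s,\sigma}$ if and only if $\sigma<3$ and $\sigma\le\frac32s+\frac34$. Outside this range there are arbitrarily small counterexamples. Inside it, time reversal shows that the scattering operator and its inverse preserve $\mh^{s,\sigma}$ wherever they are defined.
\end{rem}

\begin{rem}
Apply Theorem \ref{thm:1}(1) to $u(-t)$ and $u(t)$, and Theorem \ref{thm:2} with $r=1$. It follows that \eqref{Sas} holds for every non-zero solution that scatters in both directions and has $\Phi_-\in\mh^{3/2,3}$, and that $\nr{h(t)}_{\mh^{1,3}}$ has a limit. By Theorem \ref{thm:1}(3), the exponent $3/2$ cannot be lowered, however large a weight is imposed on the data.
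\end{rem}

\begin{rem}
We do not determine the threshold for $1/2\le s<1$; in that range we prove only Theorem \ref{thm:1}(2). Nor do we decide whether the scattering operator preserves $\mh^{s,\sigma}$ for $\sigma>\sigma_*(s)$.
\end{rem}

Let us explain the two thresholds and the method. The non-resonant part of $u^3$ produces a correction to the free wave which, pulled back by $U(-t)$, sits at distance about $t$ from the origin. Its size in $\mh^{s,\sigma}$ is roughly $t^\sigma\nr{u(t)^3}_{H^{s-2}}$. Inside the light cone this is $t^{\sigma-3}$. However, a localized wave of frequency $N$ can concentrate at time $t=N^2$ in a layer of thickness $1/N$ along the cone. Its cube then has a low-frequency part of size $N^{-3s-3/2}=t^{-3s/2-3/4}$.

The main work is to prove that no other interaction is worse. We truncate each factor of $u^3$ at a radius that depends on the frequencies involved. The discarded parts are small because of the weight. The truncated product is non-resonant, so its time integral is bounded by a boundary term. To see this we use the Lorentz boosts, except when three high frequencies produce a low one. In that case the boosts lose too many derivatives and we use an angular decomposition instead.

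Several tools are borrowed. The boosts go back to Klainerman \cite{Kl}, and they were used for weighted estimates of the profile in \cite{HN,S0,S1,S2}. The reduction to boundary terms is a form of Shatah's normal form method \cite{Sh}, organized in the spirit of space-time resonances \cite{GMS}. The expansion of the nonlinearity into harmonics appears in \cite{MS}. Detecting non-convergence by test functions adapted to the stationary phase expansion is the idea of \cite{S1}, and unit time intervals are used for the same purpose in \cite{S2}.

Section 2 contains linear estimates, and Section 3 the trilinear estimate. Section 4 applies them to the solution. The test functions for the lower bounds are constructed in Section 5, and the theorems are proved in Section 6.

\section{Preliminaries}
To a real pair $\Phi={}^t(\Phi_1,\Phi_2)$ we attach $\phi=(\Phi_1-i\omega^{-1}\Phi_2)/2$, so that $\nr\Phi_{\mh^{s,\sigma}}=2\nr\phi_{H^{s,\sigma}}$. Let $f(t)$ be attached in this way to $U(-t)\D u(t)$. Then
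\begin{equation}\label{profile}
u=2\Re(e^{it\omega}f),\qquad \dot f=-\tfrac{i\lambda}2\,\omega^{-1}e^{-it\omega}u^3,\qquad f(t)\to\phi_+\ \text{ in }H^{1/2}.
\end{equation}

We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, and $a_+=a\vee0$. Sums over $K,L,N,R,T$ run over $\{1,2,4,\dots\}$. The letter $k$ denotes an arbitrarily large integer, on which implicit constants may depend. Choose a smooth $\varphi$ supported in $[1/2,2]$ with $\sum_N\varphi(p/N)=1$ for $p\ge1$, and set $\Pi_N=\varphi(\omega/N)$ and $\chi_R=\varphi(\bra x/R)$. We denote by $\widetilde\Pi_N$ a similar multiplier with larger support. The function $\chi$ is a smooth cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$.

A function has \emph{frequency} $N$ if its Fourier transform is supported in $\{\bra\xi\sim N\}$. A \emph{wave with data} $g$ is $e^{it\omega}g$ or its complex conjugate. We put
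\[
\nr g_{(a)}=\nr{\bra x^ag}_2,\qquad
\nr G_{[K]}=\nr{\widehat G}_{L^2(\bra\xi\le2K)},\qquad
\E G=\int_\R e^{-it\omega}G(t)\,dt .
\]
Fourier multipliers of order zero are bounded for $\nr\cdot_{(a)}$, and
\begin{equation}\label{dyadic}
\sum_NN^{2s}\nr{\Pi_Ng}_{(a)}^2\lesssim\nr g_{H^{s,a}}^2,\qquad
\nr g_{H^{s,a}}\lesssim\sum_{K,R}K^sR^a\nr{\chi_R\Pi_Kg}_2 .
\end{equation}

We use the following known estimates (see \cite{NS,KT} and \cite{GO}). If $g$ has frequency $N$, then
\begin{equation}\label{disp}
\nr{e^{it\omega}g}_\infty\lesssim N^{5/2}|t|^{-3/2}\nr g_1 .
\end{equation}
For general $g$, $w$ and $a\ge0$,
\begin{gather}
\nr{e^{it\omega}g}_{L^4L^4}\lesssim\nr g_{H^{1/2}},\qquad
\nr{e^{it\omega}g}_{L^2L^6}\lesssim\nr g_{H^{5/6}},\label{Str}\\
\nr{\omega^a(w^3)}_{4/3}\lesssim\nr w_4^2\nr{\omega^aw}_4,\qquad
\nr{\omega^a(w^3)}_2\lesssim\nr w_6^2\nr{\omega^aw}_6 .\label{KP}
\end{gather}
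By Bernstein's inequality and duality, \eqref{Str} gives
\begin{equation}\label{dual}
\nr{\Pi_K\E G}_2\lesssim K^{4/3}\nr G_{L^2L^1}.
\end{equation}

\begin{prop}\label{prop:loc}
Let $0<\theta\le1$, and let $m$ be supported in $\{\bra\xi\sim N\}$ with $|\partial^\alpha m|\lesssim(N\theta)^{-|\alpha|}$. Let $\mathcal K$ be the convolution kernel of $e^{it\omega}m(D)$, where $D=-i\nabla$.
\begin{enumerate}[\rm(1)]
\item If $d=\dist(x,-t\,v(\supp m))\gtrsim|t|\theta$, then $|\mathcal K(x)|\lesssim N^3(N\theta d)^{-k}$.
\item If $m$ is radial, $\theta=1$ and $t\ge N^2$, then the $L^2$ norm of $\mathcal K$ on the set where $\dist(|x|/t,|v|(\supp m))\gtrsim N^{-2}$ is $O(t^{-k})$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), substitute $\xi=N\theta\eta$. The gradient of the phase is at least $N\theta d$, and its derivatives of higher order are $O(|t|N\theta^2)=O(N\theta d)$. Repeated integration by parts gives the claim. For (2), we may assume $|x|\le2t$ by (1). We have
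\[
\mathcal K(x)=C|x|^{-1}\int_\R e^{i(p|x|+t\bra p)}m(|p|)\,p\,dp .
\]
The derivative of the phase has modulus $\gtrsim tN^{-2}$, and its $j$th derivative is $O(tN^{-1-j})$ for $j\ge2$. Each integration by parts therefore gains $N/t\le t^{-1/2}$.
\end{proof}

Summing (1) over $N$ with $\theta=1$, we see that the kernel of $\omega^ae^{it\omega}$ and all its derivatives are $O(|x|^{-k})$ for $|x|\ge2|t|+1$. We refer to this fact, and to its dyadic version, as \emph{finite speed}.

\begin{prop}\label{prop:decay}
Let $z$ be a wave with data $g$ of frequency $N$. Then
\begin{align}
\nr{z(t)}_\infty&\lesssim N^{\frac32+2(\nu-1)_+}\bra t^{-\nu}\nr g_{(a)}&&(0\le\nu\le\tfrac32,\ a>\nu),\label{Linf}\\
\nr{z(t)}_6&\lesssim N^{1+\frac23\vartheta}\bra t^{-\frac{2+\vartheta}3}\nr g_{(a)}&&(0\le\vartheta\le1,\ a>\tfrac{2+\vartheta}3).\label{L6}
\end{align}
Moreover $z=z^{(1)}+z^{(2)}+z^{(3)}$, where, with $x'$ denoting the variables other than $x_j$,
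\begin{equation}\label{mixed}
\nr{z^{(j)}(t)}_{L^\infty_{x'}L^2_{x_j}}\lesssim N\bra t^{-1}\nr g_{(a)}\qquad(a>1).
\end{equation}
Finally, if $\psi\in L^2$ is supported in $\{|x|\le2L\}$, then
\begin{equation}\label{L6loc}
\nr{\omega^{-1}e^{it\omega}\psi}_6\lesssim(L/\bra t)^{2/3}\nr\psi_2 .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\nr{\bra{x/L}^2g}_2=1$, and put $q=L/\bra t$. We claim that
\begin{equation}\label{Lversion}
\begin{gathered}
\nr{z^{(j)}}_{L^\infty_{x'}L^2_{x_j}}\lesssim Nq,\qquad
\nr z_\infty\lesssim\min\{N^{3/2},N^{3/2}q,N^{5/2}q^{3/2}\},\\
\nr z_6\lesssim\min\{Nq^{2/3},N^{5/3}q\}.
\end{gathered}
\end{equation}
Define $z^{(j)}$ by a partition of unity of order zero such that $\bra{\xi_j}\sim N$ on the Fourier support of $z^{(j)}$. For $|t|\le1$, \eqref{Lversion} follows from Bernstein's inequality, so let $|t|\ge1$.

For fixed $\xi_j$, the substitution $\xi'=\bra{\xi_j}\eta$ turns $\bra\xi$ into $\bra{\xi_j}\bra\eta$, with $|\eta|\lesssim1$. By stationary phase, the kernel in $x'$ is $O(N/|t|)$. Plancherel's theorem in $x_j$ and Minkowski's inequality now bound the mixed norm by $N|t|^{-1}\nr g_{L^1_{x'}L^2_{x_j}}\lesssim Nq$. Bernstein's inequality in $x_j$ gives $\nr z_\infty\lesssim N^{3/2}q$. The other bounds follow from Bernstein's inequality, \eqref{disp}, and interpolation with the conservation of the $L^2$ norm.

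To obtain \eqref{Linf}--\eqref{mixed}, take geometric means in \eqref{Lversion} and sum over the pieces of $g=\sum_L\widetilde\Pi_N\chi_Lg$. To obtain \eqref{L6loc}, apply \eqref{Lversion} to $\omega^{-1}\Pi_N\psi$ and use the Littlewood-Paley inequality.
\end{proof}

\begin{prop}\label{prop:boost}
Let $P_j=t\partial_j+x_j\partial_t$. Then
\begin{equation}\label{comm}
x_je^{it\omega}g=e^{it\omega}(x_j-tv_j(D))g,\qquad P_je^{it\omega}g=e^{it\omega}(ix_j\omega g).
\end{equation}
If $G$ is smooth, compactly supported in $t$ and rapidly decreasing in $x$, then
\begin{equation}\label{boost}
\nr{|x|^k\Pi_K\E G}_2\lesssim K^{-k}\sum_{|\gamma|\le k}\int\nr{P^\gamma G(t)}_{[K]}\,dt,
\end{equation}
where $P^\gamma$ runs over the products of $|\gamma|$ boosts.
\end{prop}

\begin{proof}
The identities \eqref{comm} follow from $x_j=i\partial_{\xi_j}$. The first of them and an integration by parts in $t$ give $\E(P_jG)=i\omega x_j\E G$. For a multiplier $m$ we have
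\[
x_jm(D)=(m(D)\omega^{-1})\,\omega x_j+i(\partial_jm)(D).
\]
By induction, $x^\alpha\Pi_K$ is a sum of products of at most $|\alpha|$ operators $\omega x_j$, each followed by a multiplier of size $O(K^{-|\alpha|})$ supported in $\{\bra\xi\le2K\}$. This proves \eqref{boost}.
\end{proof}

\section{Trilinear estimates}
In this section $z_i$ is a wave with data $g_i$ of frequency $N_i$, where $N_1\ge N_2\ge N_3$, and $F=z_1z_2z_3$. We fix large constants $C_0\ll C_1\ll R_0$ and put $c=1/100$. The projection $\Pi_KF$ vanishes unless $K\lesssim N_1$, and we always assume this inequality. If $N_1\ge C_1K$, we may also assume $N_2\sim N_1$.

The exponents satisfy
\begin{equation}\label{exps}
s\ge1,\qquad1\le\sigma\le\sigma_*(s),\qquad\rho=\sigma-\tfrac1{100}.
\end{equation}
We take $r=s$, except that $r$ is any number less than $s$ when $(s,\sigma)=(3/2,3)$. The letter $\delta$ denotes small positive numbers depending on these exponents.

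\begin{lem}\label{lem:fixed}
Let $\sigma\ge2$ and $t\ge1$. Then $\nr{F(t)}_{[K]}\lesssim\beta\prod_i\nr{g_i}_{(\rho)}$, where
\[
\beta=\begin{cases}
(N_1N_2N_3)^{1+\frac23\vartheta}\,t^{-2-\vartheta}&\text{if }N_1<C_1K,\\[1mm]
K^{\frac12}N_1N_3^{\frac32}\,t^{-2}\bigl(1\wedge\frac{N_3^2}t\bigr)^{\frac1{10}}\bigl(1\wedge\frac{N_1^2}t\bigr)^{\rho-\frac65}&\text{if }N_1\ge C_1K,
\end{cases}
\]
for any $\vartheta\in[0,1]$. For a suitable choice of $\vartheta$,
\begin{equation}\label{sum}
\sum_{K,N_1,N_2,N_3}K^{r-2}(N_1N_2N_3)^{-s}\beta\lesssim
\begin{cases}t^{-\sigma-\delta}&\text{if }\sigma<\sigma_*,\\ t^{-\sigma}&\text{if }\sigma=\sigma_*.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
If $N_1<C_1K$, the bound follows from \eqref{L6}. Let $N_1\ge C_1K$. By Bernstein's inequality in $x_j$,
\[
\nr{z_1z_2^{(j)}z_3}_{[K]}\lesssim K^{1/2}\nr{z_1z_2^{(j)}z_3}_{L^2_{x'}L^1_{x_j}}
\le K^{1/2}\nr{z_1}_2\nr{z_2^{(j)}}_{L^\infty_{x'}L^2_{x_j}}\nr{z_3}_\infty .
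\]
We use \eqref{mixed}, and \eqref{Linf} with $\nu=1$ and $\nu=11/10$. This gives the bound without the last factor of $\beta$, and with the norms $\nr{g_i}_{(6/5)}$.

It remains to treat $t\gg N_1^2$. Let $d$ be a small multiple of $t/N_1^2$ and put $g_i'=\widetilde\Pi_{N_i}(\chi(x/d)g_i)$. Then $\nr{g_i-g_i'}_{(6/5)}\lesssim d^{6/5-\rho}\nr{g_i}_{(\rho)}$. It is therefore enough to show that the waves $z_i'$ with data $g_i'$ satisfy
\[
\nr{z_1'z_2'z_3'}_{[K]}\lesssim t^{-k}\prod_i\nr{g_i}_2 .
\]
Fix a small $\varepsilon>0$, and use radial multipliers to split each $z_i'$ into $O(1)$ pieces on which $\bra\xi$ varies by a factor at most $1+\varepsilon$.

Suppose that the ranges of $\bra\xi$ for two factors are separated by a factor $1+\varepsilon$. Since $|v|^2=1-\bra\xi^{-2}$, the ranges of $|v|$ are then at distance $\gtrsim N^{-2}$, where $N$ is the smaller of the two frequencies. By Proposition \ref{prop:loc}(2), these two factors have disjoint supports up to errors $O(t^{-k})$.

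Otherwise the three values of $|\xi|$ agree up to a factor $1+O(\varepsilon)$. We split further into sectors of aperture $\varepsilon$. By Proposition \ref{prop:loc}(1), the product is $O(t^{-k})$ unless the three sectors lie within $O(\varepsilon)$ of each other. In the latter case $|\xi_1\pm\xi_2\pm\xi_3|\ge|\xi_1|/2>2K$, so there is no contribution.

We turn to \eqref{sum}. The terms with $N_1<C_1K$ have $K\sim N_1$, and their sum is $O(t^{-2-\vartheta})$ as soon as $2\vartheta<3s-1-r$. If $\sigma=3$, we may take $\vartheta=1$. If $\sigma<3$, then $\sigma-2<1\wedge(s-1/2)$, and we take $\vartheta$ slightly larger than $\sigma-2$.

For the other terms, write $N=N_1$ and $\gamma=\rho-6/5>\sigma-2$. Summing over $K$, $N_2$ and $N_3$, we obtain at most $A_N\,t^{-2}(1\wedge N^2/t)^\gamma$, where
\[
A_N=\begin{cases}
N^{5/2-3s}=N^{-2(\sigma_*-2)}&\text{if }s<3/2,\\
N^{-2}\log^2(2N)&\text{if }r=s=3/2,\\
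N^{-2}\log(2+N^2/t)&\text{otherwise.}
\end{cases}
\]
For $0<b<\gamma$ we have $\sum_NN^{-2b}\log(2+N^2/t)(1\wedge N^2/t)^\gamma\lesssim t^{-b}$. We use this with $b=\sigma-2$ if $\sigma=\sigma_*$, and with a slightly larger $b$ otherwise.
\end{proof}

Next we show that spatially truncated waves interact non-resonantly. Given $K$, $R$ and the $N_i$, define
\[
R_i=\frac{R^{99/100}}{\Lambda_i},\qquad
\Lambda_i=\begin{cases}1\vee(N_i/K)&\text{if }N_3<C_0K\quad\text{(Case I)},\\
(N_i/K)^{1/2}&\text{if }N_3\ge C_0K\quad\text{(Case II)}.\end{cases}
\]
We shall use a consequence of finite speed. Suppose that $R\ge R_0$ and $N_1\le R^{30}$, and that one of the $g_i$ is $\widetilde\Pi_{N_i}$ applied to a function supported in $\{|x|\le2cR\}$. Then
\begin{equation}\label{early}
\nr{\chi_R\Pi_Ke^{-it\omega}F(t)}_2=O(R^{-k})\qquad(0\le t\le2cR),
\end{equation}
with a constant proportional to the $L^2$ norms of the three functions involved.

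\begin{lem}\label{lem:nonres}
Let $R\ge R_0$, $N_1\le R^{30}$ and $R_i\ge1$. Let $g_i=\widetilde\Pi_{N_i}g_i^0$, where $g_i^0$ is supported in $\{|x|\le2R_i\}$. Fix $t\ge0$ and $a_i\ge0$. Suppose that
\[
\nr{z_1'z_2'z_3'(t')}_{[K]}\le b\prod_i\nr{g_i'}_{(a_i)}
\]
for all $t'\ge t/2$ and all waves $z_i'$ with data $g_i'$ of frequency $N_i$. Then
\begin{align*}
\nr{\chi_R\Pi_K\E(\mathbf 1_{[t,\infty)}F)}_2
\lesssim{}&\mathbf 1_{\{t\ge cR\}}\Bigl(\frac tR\wedge\frac{t^2}{KR^2}\Bigr)b\prod_i\nr{g_i^0}_{(a_i)}\\
&+R^{-k}\bra t^{-1}\prod_i\nr{g_i^0}_2 .
\end{align*}
\end{lem}

\begin{proof}
If $t\ge cR$, let $\Theta=\mathbf 1_{[t,\infty)}$. If $t<cR$, then by \eqref{early} we may replace $\mathbf 1_{[t,\infty)}$ by the smooth function $\Theta(t')=\mathbf 1_{\{t'>0\}}(1-\chi(t'/cR))$. By \eqref{L6}, we also have
\begin{equation}\label{rough}
\nr{F(t')}_2\lesssim R^C\bra{t'}^{-3}\prod_i\nr{g_i^0}_2
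\end{equation}
with an absolute constant $C$.

\smallskip\noindent(Case I)
Let $\Theta_*$ be a cutoff to an interval of length $O(\ell)$ on which $t'\sim T\gtrsim R$, with $|\Theta_*^{(n)}|\lesssim\ell^{-n}$ and $\ell\lesssim T$. We apply \eqref{boost} to $G=\Theta_*F$.

A product of $n$ boosts applied to $\Theta_*$ is a sum of terms $p_l(t',x)\Theta_*^{(l)}$ with $l\le n$, where $p_l$ is a monomial of degree $l$. By \eqref{comm}, a factor $x_j$ can be absorbed into the data of $z_1$ at the cost of a factor $O(T)$ in each norm $\nr\cdot_{(a)}$. Likewise, a boost falling on $z_i$ costs $O(N_iR_i)=O(KR^{99/100})$. These operations do not enlarge the Fourier supports. Hence
\begin{equation}\label{caseI}
\nr{\chi_R\Pi_K\E(\Theta_*F)}_2\lesssim\Bigl(\frac T{\ell KR}+R^{-1/100}\Bigr)^k\ell\,B,
\end{equation}
where $B$ is the smaller of $b\prod\nr{g_i^0}_{(a_i)}$ and $R^CT^{-3}\prod\nr{g_i^0}_2$.

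If $t<cR$, we decompose $\Theta$ into pieces with $\ell\sim T$, and \eqref{caseI} gives the claim. If $t\ge cR$, put $\ell_j=2^jt/(KR)$ and write $\Theta=\sum_{j\ge0}\Theta_j$. Here $\Theta_0$ is bounded and supported in $[t,t+2\ell_0]$, and for $j\ge1$ the function $\Theta_j$ is smooth at scale $\ell_j$ and supported where $t'-t\sim\ell_j$. We estimate the term $j=0$ directly. For $j\ge1$, the bracket in \eqref{caseI} is $O(2^{-j}+R^{-1/100})$. Summation in $j$ gives the claim, because $\ell_0\lesssim(t/R)\wedge(t^2/KR^2)$.

\smallskip\noindent(Case II)
We choose small constants $c_1\gg c_2\gg c_3\gg1/C_0$ in this order. Write $\Theta=\sum_T\Theta_T$ with $\Theta_T(t')=\Theta(t')\varphi(t'/T)$, so that $T\gtrsim R\vee t$. Put
\[
\mu=K^{-1}+KR^2T^{-2}.
\]
A quantity is called negligible if it is $O((R+T)^{-k})$, times $\prod\nr{g_i^0}_2$ where appropriate. Since $\mu T\ge R\vee(T/K)$ and $K\lesssim R^{30}$, any quantity that is $O((\mu T)^{-k})$ for all $k$ is negligible.

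Split $\Theta_T=\Theta'+\Theta''$ by a smooth Fourier cutoff, so that $\widehat{\Theta'}$ is supported in $\{|\tau|\le c_3\mu\}$ and $\widehat{\Theta''}$ in $\{|\tau|\ge c_3\mu/2\}$. If $\Theta_T$ is smooth, then $\Theta''$ is negligible in $L^1$. Otherwise $T\sim t\ge cR$, and $\Theta''$ has $L^1$ norm $O(1/\mu)$ and is negligible outside $[t/2,2t]$. Since $\mu\ge(R/T)\vee(KR^2/T^2)$, the contribution of $\Theta''$ is acceptable. It remains to show that $\chi_R\Pi_K\E(\Theta'F)$ is negligible. Note that $\Theta'$ is negligible outside $[T/4,4T]$.

Decompose $g_i$ into sectors of aperture $\theta_i=c_2(\mu/N_i)^{1/2}$. There are $O(R^C)$ triples of sectors, so it suffices to treat one triple, with unit directions $e_1,e_2,e_3$. We have
\[
T\theta_i\ge c_2R^{1/100}R_i,\qquad TN_i\theta_i^2=c_2^2\mu T,\qquad N_i^{-2}\le\theta_i .
\]
By Proposition \ref{prop:loc}(1), for $t'\sim T$ the $i$th factor is negligible outside $\{|x+t'e_i|\lesssim T\theta_i\}$. Since $\theta_1\le\theta_i$, we may assume that $|e_i-e|\lesssim\theta_i$, where $e=e_1$. The product is then negligible outside $\{|x+t'e|\lesssim T\theta_1\}$. On its space-time Fourier support,
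\begin{equation}\label{null}
|\tau-\xi\cdot e|\lesssim\sum_i(N_i^{-1}+N_i\theta_i^2)\lesssim c_2^2\mu .
\end{equation}
On the other hand,
\begin{equation}\label{shell}
\bra\xi-\xi\cdot e\ge\frac1{2\bra\xi}\vee\frac{\bra\xi}2|v(\xi)-e|^2 .
\end{equation}

If $T>KR$, then $\mu\le2/K$. By \eqref{null} and \eqref{shell}, $|\bra\xi-\tau|>c_3\mu$ for $\bra\xi\sim K$, and so $\Pi_K\E$ annihilates $\Theta'$ times the product.

If $T\le KR$, then $\mu\le2KR^2/T^2$. Put $\theta=c_1R/T$ and split the symbol of $\Pi_K$ by means of $\chi((v(\xi)-e)/\theta)$. Where $|v(\xi)-e|\ge\theta$, the right-hand side of \eqref{shell} is $\gtrsim c_1^2\mu$, and the contribution again vanishes. The other part $m$ satisfies the assumptions of Proposition \ref{prop:loc} with the parameters $K$ and $\theta$, and $KT\theta^2\ge c_1^2R$. The kernel of $e^{-it'\omega}m(D)$ is thus negligible outside $\{|x-t'e|\lesssim c_1R\}$. Since $T\theta_1\le c_2R$, its convolution with the product is negligible outside $\{|x|\le R/4\}$, and in particular on the support of $\chi_R$.
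\end{proof}

We can now prove the main estimate. Put $\kappa=1\wedge(\frac16+\frac s2)$ and $s'=(s-2)_+$. If $\sigma\ge2$, then \eqref{L6} with $\vartheta=1\wedge\frac32(s-1)$ gives
\begin{equation}\label{kappa}
\nr{z_i(t)}_6\lesssim N_i^{s-s'}\bra t^{-\kappa}\nr{g_i}_{(\rho)} .
\end{equation}
Note also that $5\kappa-\sigma_*\ge13/12$. Let $X$ be the space of functions $f\in C^1([0,\infty);H^s)$ for which
\[
\nr f_X=\sup_{t\ge0}\Bigl\{\nr{f(t)}_{H^{s,\rho}}+\bra t^2\nr{\dot f(t)}_{H^s}
+\mathbf 1_{\{\sigma\ge2\}}\bra t^{3\kappa}\nr{\dot f(t)}_{H^{1+s'}}\Bigr\}
\]
is finite. Define the real-trilinear operator
\[
\I[f_1,f_2,f_3](t)=\int_t^\infty\omega^{-1}e^{-it'\omega}\prod_{i=1}^32\Re\bigl(e^{it'\omega}f_i(t')\bigr)\,dt' .
\]

\begin{prop}\label{prop:main}
Under \eqref{exps}, for all $t\ge0$,
\begin{align}
\nr{\I[f_1,f_2,f_3](t)}_{H^{r,\sigma}}&\lesssim\bra t^{-\delta}\prod_i\nr{f_i}_X
+\mathbf 1_{\{\sigma=\sigma_*\}}\prod_i\nr{f_i(t)}_{H^{s,\rho}},\label{main}\\
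\nr{\I[f_1,f_2,f_3](t)}_{H^{s+1/7}}&\lesssim\prod_i\nr{f_i}_X .\label{smooth}
\end{align}
\end{prop}

\begin{proof}
Let $\nr{f_i}_X=1$. Expand the product and relabel the factors. In this proof $z_i$ denotes $e^{it\omega}\Pi_{N_i}f_i(t)$ or its conjugate, with $N_1\ge N_2\ge N_3$, and $F=z_1z_2z_3$. By \eqref{dyadic}, we have to sum
\begin{equation}\label{piece}
K^{r-1}R^\sigma\nr{\chi_R\Pi_K\E(\mathbf 1_{[t,\infty)}F)}_2
\end{equation}
over $K$, $R$ and the $N_i$.

\smallskip\noindent(Step 1: very high frequencies)
Since $\dot f_1\in L^1H^s$, \eqref{Str} and Minkowski's inequality give $\nr{z_1}_{L^2L^6}\lesssim N_1^{5/6-s}$. Using \eqref{L6} with $\vartheta=0$ for the other factors, we obtain
\[
K^{s-1}\int_t^\infty\nr F_2\,dt'\lesssim N_1^{-1/6}\bra t^{-5/6}.
\]
This proves \eqref{smooth}. It also shows that the terms \eqref{piece} with $R<R_0$ or $R^{30}<N_1$ add up to $O(\bra t^{-5/6})$. From now on $R\ge R_0$ and $N_1\le R^{30}$. For each $R$ there are only $O(\log^4R)$ choices of the frequencies.

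Put $f_i^\flat=\widetilde\Pi_{N_i}(\chi(x/R_i)\Pi_{N_i}f_i)$ if $R_i\ge1$, and $f_i^\flat=0$ otherwise. Let $f_i^\sharp=\Pi_{N_i}f_i-f_i^\flat$, and let $F^\flat$ be the product formed with the $f_i^\flat$. We estimate $F-F^\flat$ in Steps 2 and 3, and $F^\flat$ in Step 4.

\smallskip\noindent(Step 2: the times $t\le t'\le cR$)
By \eqref{early}, $F^\flat$ contributes $O(R^{-k})$ on this interval. In $F$ we truncate each $\Pi_{N_i}f_i$ in the same way, but at the radius $cR$. Again by \eqref{early}, only the product of the three outer parts matters. Each of them has $L^6$ norm $O(N_i^{1-s}R^{-\rho})$. The contribution to \eqref{piece} is thus $O(R^{1+\sigma-3\rho})=O(R^{-9/10})$. It is present only when $R\ge t/c$, so the total is $O(\bra t^{-1/2})$.

\smallskip\noindent(Step 3: the times $t'\ge T:=t\vee cR$)
The difference $F-F^\flat$ is a sum of products in which some factor has data $f_i^\sharp$. Since $\nr{f_i^\sharp}_2\lesssim N_i^{-s}\bra{R_i}^{-\rho}$, we have
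\[
R^\sigma\nr{f_i^\sharp}_2\lesssim R^{1/25}(R\wedge\Lambda_i)^\rho N_i^{-s}.
\]
If $N_i<C_1K$, then $\Lambda_i\lesssim1$. We use Bernstein's inequality in $L^6$ for this factor and \eqref{L6} for the other two. The contribution to \eqref{piece} is $O(R^{1/25}T^{-1/3})$.

If $N_i\ge C_1K$, let $N_j\ge N_l$ be the other two frequencies, so that $N_j\gtrsim N_i$. We apply \eqref{dual}, placing the factors $i$ and $j$ in $L^\infty L^2$ and using \eqref{Linf} with $\nu=9/10$ for the factor $l$. The contribution is at most a constant times
\[
R^{1/25}T^{-2/5}Y,\qquad Y=K^{s+1/3}(R\wedge\Lambda_i)^\rho(N_iN_j)^{-s}N_l^{3/2-s}.
\]
Put $p=\frac13-s+(\frac32-s)_+<0$. In Case I we have $N_l\lesssim K$. Since $\rho\le2s+1/4$, we also have $(R\wedge\Lambda_i)^\rho\le R^{1/4}(N_i/K)^{2s}$, and so $Y\lesssim R^{1/4}K^p$. In Case II, $\rho/2\le s+1/3$ gives $\Lambda_i^\rho\le(N_i/K)^{s+1/3}$, and so $Y\lesssim N_j^p$.

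In every case the contribution is $O(T^{-1/10})$. The total is $O(\bra t^{-1/20})$.

\smallskip\noindent(Step 4: the truncated product)
For time-independent data, let $\mathcal N(t;g_1,g_2,g_3)$ denote the integral $\E(\mathbf 1_{[t,\infty)}\,\cdot\,)$ of the product of the corresponding free waves. Differentiating $\mathcal N(t;f_1^\flat(t),f_2^\flat(t),f_3^\flat(t))$, which tends to zero by \eqref{rough}, we find
\begin{equation}\label{NF}
\E(\mathbf 1_{[t,\infty)}F^\flat)=\mathcal N(t;f_1^\flat(t),f_2^\flat(t),f_3^\flat(t))
+\sum_{i=1}^3\int_t^\infty\mathcal N(t';\dots,\dot f_i^\flat(t'),\dots)\,dt' .
\end{equation}
We apply Lemma \ref{lem:nonres} to each term, with $a_i=0$ for a differentiated factor and $a_i=\rho$ otherwise. The remainders in that lemma contribute $O(\bra t^{-1})$ in total. The main terms occur only for $R\lesssim t$ (or $R\lesssim t'$), so there are $O(\log^5t)$ (or $O(\log^5t')$) of them.

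Let $\sigma<2$. We use the factor $t/R$ in Lemma \ref{lem:nonres}, together with \eqref{L6} for $\vartheta=0$ and Bernstein's inequality. The first term of \eqref{NF} contributes $O(t^{\sigma-2}\log^5t)$, and the integrand contributes $O(t'^{\,\sigma-10/3}\log^5t')$. Both bounds are acceptable.

Let $\sigma\ge2$. We now use the factor $t^2/(KR^2)$. The first term of \eqref{NF} contributes at most a constant times
\[
\Bigl(t^2\sum_{R\le t/c}R^{\sigma-2}\Bigr)\sum_{K,N_1,N_2,N_3}K^{r-2}(N_1N_2N_3)^{-s}\beta\ \prod_i\nr{f_i(t)}_{H^{s,\rho}} .
\]
The first bracket is $O(t^\sigma)$, with an extra logarithm if $\sigma=2<\sigma_*$. By \eqref{sum}, we obtain the right-hand side of \eqref{main}.

In the integrand, the differentiated factor has $L^6$ norm $O(N_i^{-s'}t'^{\,-3\kappa})$. By \eqref{kappa}, each of the others has $L^6$ norm $O(N_j^{-s'}t'^{\,-\kappa})$. Since $K^{r-2}\lesssim N_1^{s'}$, the integrand contributes $O(t'^{\,\sigma-5\kappa}\log^5t')$. As $5\kappa-\sigma\ge13/12$, its integral is $O(\bra t^{-\delta})$.
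\end{proof}

\section{Regularity and decay properties}
Let $u$ be a scattering solution, let $f$ be as in \eqref{profile}, and let $g$ be either $f(0)$ or $\phi_+$. Constants may now depend on $u$. Proposition \ref{prop:main} gains only a small amount of weight at a time, so we begin with weights less than one.

\begin{prop}\label{prop:small}
Let $s\ge1$, $0\le\sigma<1$ and $g\in H^{s,\sigma}$. Then $f$ is bounded in $H^{s,\sigma}$, and $f(t)\to\phi_+$ in this space.
\end{prop}

\begin{proof}
Divide $[0,\infty)$ into finitely many intervals on which $\nr u_{L^4L^4}$ is small. The usual persistence of regularity argument, based on \eqref{Str} and the first inequality in \eqref{KP}, shows that $\omega^{s-1/2}u\in L^4L^4$ and $\omega^{s-1/2}(u^3)\in L^{4/3}L^{4/3}$. Hence $f$ is continuous and convergent in $H^s$, which is the case $\sigma=0$. By \eqref{Str} and the Christ-Kiselev lemma \cite{CK}, we also have $u\in L^2L^6$.

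Let $\sigma>0$, and define
\[
\alpha(R)=\sup_{t\ge0}\nr{\omega^sf(t)}_{L^2(\bra x\ge R)},\qquad
\alpha_0(R)=\nr{\omega^sg}_{L^2(\bra x\ge R)} .
\]
Then $(R^\sigma\alpha_0(R))_R\in\ell^2$, and by \eqref{profile},
\begin{equation}\label{tail}
\alpha(R)\le\alpha_0(R)+\int_0^\infty\nr{\omega^{s-1}e^{-it\omega}u^3}_{L^2(\bra x\ge R)}\,dt .
\end{equation}
Put $u_R=(1-\chi(4x/R))u$. By dominated convergence,
\[
\varepsilon(R):=\nr{u_R}_{L^2L^6}^2+\nr u_{L^2([cR,\infty);L^6)}^2\to0\qquad(R\to\infty).
\]

For $t\le cR$, finite speed allows us to replace $u^3$ by $u_R^3$ in \eqref{tail}, up to an error $O(R^{-k})$. It also gives $\nr{u_R(t)}_{H^s}\lesssim\alpha(R/8)+R^{-k}$. By \eqref{KP} and the Sobolev embedding, this part of the integral is $O(\varepsilon(R)\alpha(R/8)+R^{-k})$.

For $t\ge cR$, we decompose $\omega^sf(t)$ by means of the $\chi_L$. Applying \eqref{L6loc} for $L<R$ and the Sobolev embedding to the rest, we get
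\begin{equation}\label{L6tail}
\nr{\omega^{s-1}u(t)}_6\lesssim\sum_{L\le R}(L/R)^{2/3}\alpha(L/2).
\end{equation}
Using \eqref{KP} once more, we conclude that, for large $R$,
\[
\alpha(R)\le\alpha_0(R)+CR^{-2}+C\varepsilon(R)\sum_{L\le R}(L/R)^{2/3}\alpha(L/2).
\]

Suppose that $\sigma<2/3$. Multiply by $R^\sigma$ and take the $\ell^2$ norm over $R'\le R\le R''$, where $R'$ is large and fixed. By Young's inequality, the part of the last sum with $L>R'$ can be absorbed into the left-hand side. Letting $R''\to\infty$ gives $(R^\sigma\alpha(R))_R\in\ell^2$.

If $2/3\le\sigma<1$, choose $\rho<2/3$ with $3\rho-1>\sigma$. The previous case and \eqref{L6tail} with $R\sim t$ give $\nr{\omega^{s-1}u(t)}_6\lesssim\bra t^{-\rho}$. The part $t\ge cR$ of \eqref{tail} is then $O(R^{1-3\rho})$, and the same absorption argument applies.

In both cases $\sum_RR^{2\sigma}\alpha(R)^2<\infty$. Together with the convergence in $H^s$, this proves the proposition.
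\end{proof}

\begin{prop}\label{prop:boot}
Assume \eqref{exps}.
\begin{enumerate}[\rm(1)]
\item If $f$ is bounded in $H^{s,\rho}$, then $f\in X$ and
\begin{equation}\label{fI}
f(t)-\phi_+=\tfrac{i\lambda}2\,\I[f,f,f](t).
\end{equation}
\item If $\sigma<3$ and $g\in H^{s,\sigma}$, then $f$ is bounded in $H^{s,\sigma}$ and $\phi_+\in H^{s,\sigma}$. If moreover $\sigma<\sigma_*$, then $f(t)\to\phi_+$ in $H^{s,\sigma}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{L6}, \eqref{dyadic} and the Littlewood-Paley inequality, $\nr{\omega^{s-1}u(t)}_6\lesssim\bra t^{-2/3}$. If $\sigma\ge2$, then \eqref{kappa} gives in the same way $\nr{\omega^{s'}u(t)}_6\lesssim\bra t^{-\kappa}$. Now (1) follows from \eqref{profile} and \eqref{KP}.

For (2), put $\sigma_n=\sigma\wedge(1+n/100)$ for $n\ge0$. By Proposition \ref{prop:small}, $f$ is bounded in $H^{s,\sigma_0-1/100}$. If $f$ is bounded in $H^{s,\sigma_n-1/100}$, then (1) and \eqref{main} show that $f-\phi_+$ is bounded in $H^{s,\sigma_n}$. For either choice of $g$, it follows that $\phi_+\in H^{s,\sigma_n}$ and that $f$ is bounded in this space. After finitely many steps $\sigma_n=\sigma$. The convergence follows from \eqref{main}.
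\end{proof}

\section{Construction of test functions}
The first lemma detects the third harmonic of $u^3$. Without decay of the data, the stationary phase expansion describes $u$ only up to a small error in $H^{1/2}$. The cube of this error need not be small on the relevant scale, so we work at those points where the error is locally small.

\begin{lem}\label{lem:third}
Let $u\ne0$ be a scattering solution. There are a ball $\mathcal B$, $m\in C_c^\infty(\R^3)$ and $\zeta\in C_c^\infty((0,1))$ such that $\Omega=-v(\mathcal B)$ is at a positive distance from $\pm v(\supp m)$, and
\[
H_t[u]:=\int\zeta(\tau)\,m(D)\bigl(u(t+\tau)^3\bigr)\,d\tau
\quad\text{satisfies}\quad
\liminf_{t\to+\infty}t^3\nr{H_t[u]}_{L^2(t\Omega)}>0 .
\]
\end{lem}

\begin{proof}
We have $\phi_+\ne0$. Indeed, otherwise the Strichartz estimate on $[t,\infty)$ for large $t$, followed by uniqueness, would give $u=0$. Choose $a>0$ such that $E=\{a\le|\widehat{\phi_+}|\le2a\}$ has positive measure, and let $\eta_0\ne0$ be a density point of $E$.

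Since $|v(3\eta_0)|>|v(\eta_0)|$, we can take a small ball $\mathcal B$ about $\eta_0$ and a function $m$ with the stated separation property, such that $m=1$ on $3\mathcal B$ and $m=0$ on $\pm\mathcal B$ and $-3\mathcal B$. Choose $\zeta$ so that $|\int\zeta(\tau)e^{3i\tau\bra\eta}d\tau|\ge1$ on $\mathcal B$.

Given $\varepsilon>0$, take $\phi$ with $\widehat\phi\in C_c^\infty$ and $\nr{\phi-\phi_+}_{H^{1/2}}\le\varepsilon$, and put $w=2\Re(e^{it\omega}\phi)$. The implicit constants below do not depend on $\varepsilon$. Let $V_x(y)=\bra{y-x}^{-2}$ and
\[
M(x)=\sup_{0\le\tau\le1}\nr{V_x(u-w)(t+\tau)}_3 .
\]
The function $V_x(u-w)$ solves the Klein-Gordon equation with source $\lambda V_xu^3$ and with lower order terms whose coefficients are smooth and bounded with all their derivatives. The Strichartz estimate, Gronwall's inequality and $H^{1/2}\subset L^3$ give
\[
M(x)\lesssim\nr{V_x\D(u-w)(t)}_{\mh^{1/2}}+\nr{V_xu^3}_{L^{4/3}([t,t+1]\times\R^3)} .
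\]
Take the $L^2$ norm in $x$, using Plancherel's theorem for the first term and Minkowski's inequality for the second. We obtain $\nr M_2\lesssim\varepsilon$ for all large $t$.

Let $x=-tv(\eta)$ with $\eta\in\mathcal B$. By stationary phase \cite[Section 7.7]{Ho}, $t^{3/2}w$ is bounded and
\[
t^{3/2}w(t+\tau,x+y)=2\Re\bigl(b\,e^{i(\tau\bra\eta+y\cdot\eta)}\bigr)+o(1),\qquad
|b|=\bra\eta^{5/2}|\widehat\phi(\eta)| .
\]
Here $b=b(t,\eta)$, and the error is uniform in $\eta$ and locally uniform in $(\tau,y)$. Consequently
\[
t^{9/2}|H_t[w](x)|\ge|b|^3-o(1),\qquad
t^{3/2}\nr{V_xw(t+\tau)}_3\lesssim|b|+o(1).
\]
The kernel of $m(D)$ is $O(\bra y^{-6})$, so H\"older's inequality gives
\[
|H_t[u](x)-H_t[w](x)|\lesssim M(x)^3+M(x)\,t^{-3}(|b|+o(1))^2 .
\]

By Chebyshev's inequality, for all $\eta\in E\cap\mathcal B$ outside a set of measure $O(\varepsilon)$ we have both $|b|\sim1$ and $M(x)\le\varepsilon^{1/2}t^{-3/2}$. Fix $\varepsilon$ small. Then, for large $t$, $|H_t[u]|\gtrsim t^{-9/2}$ on a subset of $t\Omega$ of measure $\gtrsim t^3$.
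\end{proof}

The second lemma provides waves that concentrate on the light cone.

\begin{lem}\label{lem:packet}
Let $1\le s<3/2$. For large dyadic $N$ and $T=N^2$, there are functions $g_N$, bounded in $H^{s,a}$ for every $a$, and real test functions $\Psi_N$ supported in $\{T<t<T+1\}$, with the following properties.
\begin{enumerate}[\rm(1)]
\item $\nr{\Psi_N(t)}_2\lesssim1$, and $\widehat{\Psi_N(t)}$ is supported in $\{|\xi|\le2\}$.
\item $\nr{e^{-it\omega}(\partial_t^2+\omega^2)\Psi_N(t)}_{H^{-r,-\sigma}}\lesssim T^{-\sigma}$ for any $r\in\R$ and $\sigma\ge0$.
\item The cubic form $Q_N(g)=\iint(2\Re e^{it\omega}g)^3\,\Psi_N\,dx\,dt$ satisfies $Q_N(g_N)\sim T^{-\sigma_*}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=(x_1,x')$. Let $0\le\zeta\in C_c^\infty((0,1))$ with $\int\zeta=1$. Let $\psi_1$ and $\psi_2$ be positive Schwartz functions on $\R$ and $\R^2$ whose Fourier transforms are supported in the unit balls. Put
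\[
\Psi_N(t,x)=N^{-1}\zeta(t-T)\,\psi_1(x_1+t)\,\psi_2(x'/N).
\]
Then (1) is clear. The function $(\partial_t^2+\omega^2)\Psi_N(t)$ is bounded in $L^2$, and it is $O(T^{-k})$ outside the ball of radius $T/100$ about $(-T,0)$. Since $|v(\xi)|<0.95$ for $|\xi|\le3$, Proposition \ref{prop:loc}(1) shows that its image under $\omega^{-r}e^{-it\omega}$ is $O(T^{-k})$ on $\{|x|\le T/100\}$. This proves (2).

Choose $A\in\mathcal S(\R)$ such that $\widehat A\in C_c^\infty((1,4))$ is non-negative and is positive at $3/2$ and $3$. Then $G=2\Re A$ satisfies $\int G^3>0$, because $\widehat G\ge0$ and $\frac32+\frac32-3=0$. Choose a non-zero $B\in C_c^\infty(\R^2)$ with $B\ge0$, and set
\[
Z_N(x)=N^{-s-\frac12}A\Bigl(N\Bigl(x_1+T-\frac{|x'|^2}{2T}\Bigr)\Bigr)B\Bigl(\frac{x'}N\Bigr),\qquad
g_N=e^{-iT\omega}Z_N .
\]
Taking the Fourier transform in $x_1$ and then completing the square in $x'$, we find
\begin{gather*}
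\widehat{Z_N}(\xi)=N^{-s-\frac12}\,e^{iT(\xi_1+|\xi'|^2/2\xi_1)}\,b_N(\xi_1/N,\xi'),\\
b_N(p,\xi')=Cp^{-1}\widehat A(p)\,\bigl(e^{-i\Delta/(2Np)}B\bigr)(-\xi'/p).
\end{gather*}
The functions $b_N$ are bounded in $\mathcal S(\R^3)$ and supported in $\{1\le p\le4\}$. For $\xi_1\sim N$, every derivative of positive order of $\bra\xi-\xi_1-|\xi'|^2/(2\xi_1)$ is bounded by $N^{-2}$ times a polynomial in $\bra{\xi'}$. Since $T=N^2$, the functions $\bra\xi^s\widehat{g_N}$ are bounded in every Sobolev space. Thus $g_N$ is bounded in $H^{s,a}$.

Let $0\le\tau\le1$. We have $|\bra\xi-\xi_1|\lesssim\bra{\xi'}^2/N$ for $\xi_1\sim N$. By the Hausdorff-Young inequality,
\[
\nr{e^{i\tau\omega}Z_N-Z_N(x_1+\tau,x')}_3\lesssim N^{-s-5/6},\qquad\nr{Z_N}_3\lesssim N^{-s-1/6}.
\]
We may therefore replace $e^{i(T+\tau)\omega}g_N$ by $Z_N(x_1+\tau,x')$ in $Q_N(g_N)$, with an error $O(N^{-3s-13/6})$. After the substitution $x'=Ny$, $x_1+t=|y|^2/2+q/N$, dominated convergence gives
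\[
N^{3s+3/2}Q_N(g_N)\to\int G(q)^3\,dq\int B(y)^3\psi_1(|y|^2/2)\psi_2(y)\,dy>0 .
\]
Since $N^{3s+3/2}=T^{\sigma_*}$, this is (3).
\end{proof}

\section{Proof of the main theorems}
We first record an approximation property at the endpoint. Assume \eqref{exps} with $\sigma=\sigma_*$, and suppose that $f(0)$ or $\phi_+$ belongs to $H^{s,\rho}$. By Proposition \ref{prop:boot}, $f\in X$ and $f(t)\to\phi_+$ in $H^{s,\rho}$. If $\widehat\phi\in C_c^\infty$, we regard $\phi$ as a constant element of $X$. Then trilinearity and \eqref{main} give
\begin{multline}\label{approx}
\limsup_{t\to+\infty}\nr{\I[f,f,f](t)-\I[\phi,\phi,\phi](t)}_{H^{r,\sigma_*}}\\
\lesssim\nr{\phi_+-\phi}_{H^{s,\rho}}\bigl(\nr{\phi_+}_{H^{s,\rho}}+\nr\phi_{H^{s,\rho}}\bigr)^2 .
\end{multline}
The right-hand side can be made arbitrarily small by the choice of $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:1}(1)]
Propositions \ref{prop:small} and \ref{prop:boot} give everything except the convergence when $\sigma=\sigma_*(s)<3$. In that case $\I[\phi,\phi,\phi](t)\to0$ in $H^{2,\sigma}\subset H^{s,\sigma}$, by \eqref{main} with $2$ in place of $s$. The convergence now follows from \eqref{approx} and \eqref{fI}.
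\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(2)]
Put $u_+=2\Re(e^{it\omega}\phi_+)$. Since $(\partial_t^2+\omega^2)(u-u_+)=\lambda u^3$, the function in Lemma \ref{lem:third} satisfies
\[
\lambda H_t[u]=\int\bigl(\zeta''(\tau)+\zeta(\tau)\omega^2\bigr)m(D)(u-u_+)(t+\tau)\,d\tau .
\]
Here $u-u_+=2\Re\bigl(e^{it\omega}(f-\phi_+)\bigr)$. Split $\omega^r(f-\phi_+)$ into its parts inside and outside the ball of radius $\varepsilon t$ about the origin, with $\varepsilon$ small. By Proposition \ref{prop:loc}(1) and the separation of $\Omega$ from $\pm v(\supp m)$, the inner part contributes $O(t^{-k}\nr h_{\mh^r})$ on $t\Omega$. The outer part has $L^2$ norm $O(t^{-\sigma}\nr h_{\mh^{r,\sigma}})$. Hence
\[
\nr{H_t[u]}_{L^2(t\Omega)}\lesssim t^{-\sigma}\sup_{t\le t'\le t+1}\nr{h(t')}_{\mh^{r,\sigma}},
\]
and Lemma \ref{lem:third} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(3)]
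We identify $\mh^{s,a}$ with the complex-valued space $H^{s,a}$ as in Section 2. With $T=N^2$, let
\[
\mathcal G=\Bigl\{g\in H^{s,a}\,;\ \sup_N\,T^{\sigma_*}(\log T)\,|Q_N(g)|=\infty\Bigr\}.
\]
This is a $G_\delta$ set, invariant under non-zero real multiples. If it were not dense, then by Baire's theorem the cubic forms $T^{\sigma_*}(\log T)Q_N$ would be uniformly bounded on some ball. Taking third differences, we would find that they are uniformly bounded on the unit ball. This contradicts Lemma \ref{lem:packet}.

Let $g\in\mathcal G$ correspond to $\D u(0)$, $\Phi_+$ or $\Phi_-$. By Proposition \ref{prop:boot} and \eqref{smooth}, applied also to $u(-t)$ in the last case, $f(t)-g$ is bounded in $H^{s,\sigma_*}\cap H^{s+1/7}$ for $t\ge0$. With $\rho=\sigma_*-1/100$, H\"older's inequality gives
\[
\nr{\Pi_N(f(t)-g)}_{(\rho)}\lesssim N^{-s-\delta},
\]
and we may take $\delta$ as small as we like.

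Put $w=2\Re(e^{it\omega}g)$, and apply the pointwise bound of Lemma \ref{lem:fixed} to $u^3-w^3$ with $K=2$ and $\vartheta=1$. Each term gains a factor $N_3^{-\delta}$. The summation in the proof of that lemma then gives
\[
\nr{u(t)^3-w(t)^3}_{[2]}\lesssim t^{-3}+t^{-2}\sum_NN^{-2(\sigma_*-2)-\delta}\Bigl(1\wedge\frac{N^2}t\Bigr)^{\rho-6/5}
\lesssim t^{-\sigma_*-\delta/2}.
\]

Suppose that $h(t)$ is bounded in $\mh^{r,\sigma}$ for large $t$, for some $r\in\R$ and $\sigma>\sigma_*$. By Lemma \ref{lem:packet}(2),
\[
\lambda\iint u^3\Psi_N=\iint(u-u_+)(\partial_t^2+\omega^2)\Psi_N=O(T^{-\sigma}).
\]
By Lemma \ref{lem:packet}(1), it follows that $|Q_N(g)|\lesssim T^{-\sigma}+T^{-\sigma_*-\delta/2}$. This contradicts $g\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We have $3\bra\eta-\bra{3\eta}\gtrsim\bra\eta^{-1}$ and $|v(\eta)-v(3\eta)|\lesssim\bra\eta^{-2}$. Therefore $W_r(\eta)\lesssim\bra\eta^{2r+6}$. Since $1+r/3\le s$, the Sobolev embedding in $\eta$ shows that
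\[
\mathcal L(\phi)=\int W_r\,|\widehat\phi\,|^6\,d\eta
\]
is finite and continuous on $H^{s,1}$. By \eqref{fI}, $\nr{h(t)}_{\mh^{r,3}}=\nr{\I[f,f,f](t)}_{H^{r,3}}$. The estimate \eqref{approx} remains true when $r$ is lowered. It is thus enough to prove that
\begin{equation}\label{smoothlimit}
\nr{\I[\phi,\phi,\phi](t)}_{H^{r,3}}^2\to\mathcal L(\phi)\qquad\text{if }\widehat\phi\in C_c^\infty .
\end{equation}

Let $w=2\Re(e^{it\omega}\phi)$. The Fourier transform of $w^3$ is a sum, over signs $\epsilon_i=\pm1$, of six-dimensional integrals on $\{\sum\epsilon_i\eta_i=\xi\}$ with phase $t\sum\epsilon_i\bra{\eta_i}$. Put $n=\sum\epsilon_i$. The only critical point is $\eta_1=\eta_2=\eta_3=\eta:=\xi/n$. The Hessian of $\sum\epsilon_i\bra{\eta_i}$ at this point has determinant of modulus $|n|^3\bra\eta^{-10}$. By stationary phase with parameters \cite[Section 7.7]{Ho},
\[
\widehat{e^{-it\omega}w^3}(\xi)=t^{-3}\sum_{n=\pm1,\pm3}e^{it\Omega_n(\xi)}a_n(t,\xi),\qquad
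\Omega_n(\xi)=n\bra{\xi/n}-\bra\xi .
\]
The amplitudes $a_n$ are supported in a fixed compact set of $\xi$, and
\[
\partial_t^j\partial_\xi^\alpha\bigl(a_n(t,\xi)-a_n^0(\xi)\bigr)=O(t^{-1-j}),\qquad
|a_n^0(\xi)|=m_n|n|^{-3/2}\bra\eta^5|\widehat\phi(\eta)|^3 .
\]

Since $\Omega_1=0$, the term $n=1$ contributes $O(t^{-2})$ to $\I[\phi,\phi,\phi]$ in $H^{r,3}$. For $n\ne1$, the function $\Omega_n$ has no zeros. Repeated integration by parts in time shows that, up to an error $O(t^{-1})$ in $H^3_\xi$, the Fourier transform of $\omega^r\I[\phi,\phi,\phi](t)$ equals
\[
i\,t^{-3}\sum_{n\ne1}e^{it\Omega_n}\bra\xi^{r-1}a_n^0/\Omega_n .
\]
In the $H^3_\xi$ norm, only the terms in which all three derivatives fall on the exponentials survive as $t\to\infty$. The cross terms tend to zero by the Riemann-Lebesgue lemma, since $\nabla(\Omega_n-\Omega_{n'})\ne0$ for $n\ne n'$ and $\xi\ne0$. The limit in \eqref{smoothlimit} is therefore
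\[
\sum_{n\ne1}\int\bra\xi^{2r-2}\,|\nabla\Omega_n|^6\,\Omega_n^{-2}\,|a_n^0|^2\,d\xi .
\]
Substituting $\xi=n\eta$ and using $\nabla\Omega_n=v(\eta)-v(n\eta)$, we obtain $\mathcal L(\phi)$. This proves \eqref{limit}.

If $u\ne0$, then $\phi_+\ne0$, and the limit is positive because $W_r(\eta)>0$ for $\eta\ne0$. For $\sigma>3$ we argue as in \cite{S1}. By H\"older's inequality,
\[
\nr{h(t)}_{\mh^{r,3}}\le\nr{h(t)}_{\mh^r}^{1-3/\sigma}\nr{h(t)}_{\mh^{r,\sigma}}^{3/\sigma}.
\]
The left-hand side has a positive limit, while $\nr{h(t)}_{\mh^r}\to0$. Hence $\nr{h(t)}_{\mh^{r,\sigma}}\to\infty$.
\end{proof}

\end{document}
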